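\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Infinitely many real tight contact balls]{There are infinitely many real tight contact balls in every odd dimension above three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct infinitely many inequivalent real contact structures on the $(2n-1)$-ball with its linear involution. All of them are isotopic to the standard contact structure once the involution is forgotten. Likewise, the standard symplectic $\R^{2n}$ has infinitely many anti-symplectic involutions which are smoothly conjugate to complex conjugation and pairwise not symplectically conjugate. We also determine which manifolds are real parts of the standard symplectic ball. The proofs use flexible Weinstein domains and a symmetric Legendrian link which is loose for a non-symmetric reason.
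\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation reverses the symplectic form of a variety defined over $\R$, and it reverses the contact form on the link of a real singular point. This is the origin of the following notions.

\begin{defi}
\begin{enumerate}
\item A {\em real structure} on a symplectic manifold $(X,\omega)$ is an involution $c$ with $c^*\omega=-\omega$.
\item A cooriented contact structure is {\em $c$-real}, for an involution $c$, if it has a contact form $\alpha$ with $c^*\alpha=-\alpha$.
\item A {\em real Liouville domain} is a Liouville domain $(W,\lambda)$ together with an involution $c$ such that $c^*\lambda=-\lambda$.
\end{enumerate}
The fixed point set of $c$ is the {\em real part}. It is Legendrian in the second case and Lagrangian in the other two.
\end{defi}

The basic examples, with $c_{std}$ denoting complex conjugation, are\\
(i) the space $(\C^n=\R^{2n},\omega_{std},c_{std})$ and its unit ball $D^{2n}$;\\
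(ii) the sphere $(S^{2n-1},\xi_{std},c_{std})$ and its hemisphere $B^{2n-1}=\{\mathrm{Re}\,z_1\geq 0\}$.

Near a real point every real structure looks like these, and the first global question is whether the examples themselves have other real forms. \"Ozt\"urk and Salepci \cite{os1} proved that the real tight contact 3-ball is unique. Their theorem underlies real connected sums and the stabilization of real open books \cite{os2,co}, and it was followed by classification results for other 3-manifolds \cite{oo,to}. In particular Torresani \cite{to} proves uniqueness on $\R^3$.

In high dimensions one can break uniqueness for topological reasons, using cotangent lifts of nonlinear involutions of $\R^n$. The question that belongs to contact topology is what happens when the involution is smoothly linear and the contact structure is standard, so that only their relative position can vary. We show that uniqueness then fails in every dimension above three.

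\begin{theorem}\label{ball}
Let $n\geq 3$. There are $c_{std}$-real contact structures $\xi_1,\xi_2,\ldots$ on $B^{2n-1}$, equal to $\xi_{std}$ near the boundary, such that:\\
(i) each $\xi_k$ is isotopic to $\xi_{std}$ relative to the boundary, and in particular is tight;\\
(ii) the extensions of the $\xi_k$ to $S^{2n-1}$ by $\xi_{std}$ are pairwise not equivariantly contactomorphic.\\
Hence no two $\xi_k$ are isotopic through real contact structures fixed near the boundary.
\end{theorem}

The same examples give a negative answer to the linearization problem for anti-symplectic involutions, in the absence of any smooth obstruction. No condition at infinity is imposed on the conjugating maps.

\begin{theorem}\label{space}
For $n\geq 3$ there are infinitely many real structures on $(\R^{2n},\omega_{std})$, each conjugate to $c_{std}$ by a diffeomorphism, no two of which are conjugate by a symplectomorphism.
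\end{theorem}

If the involution is not required to be smoothly linear, we can say exactly which real parts occur. Call a Liouville domain {\em standard} if it is deformation equivalent to $D^{2n}$.

\begin{theorem}\label{parts}
A compact manifold $L$ of dimension $n\geq 3$ is the real part of a real Liouville domain whose underlying domain is standard if and only if $L$ is parallelizable and has the $\Z/2$-homology of a point.
\end{theorem}

To prove the first two theorems we attach a Weinstein handle along the real Legendrian sphere. For the linear example the result is $T^*S^n$. Given any Weinstein structure $E$ on the $2n$-ball, we produce a real structure on a standard domain for which the result is the boundary sum of $T^*S^n$, of $E$ and of the conjugate of $E$. The exotic balls of McLean \cite{mc} and Abouzaid--Seidel \cite{as} then give infinitely many examples.

The closest earlier work is that of Lazarev \cite{la}. He showed, without an involution, that handle slides can concentrate all the rigidity of a Weinstein domain in one handle, the rest being flexible. We use both his idea and one of his results; the handle slides go back to \cite{dg,cm}. The difficulty here is that the remaining handle has to be attached along the fixed set, and every other handle comes with a mirror image which might obstruct its loose chart. Proposition~\ref{link} resolves this. Theorem~\ref{parts} is a symplectic counterpart of Jones's converse to Smith theory \cite{jo} and follows his scheme of proof. For Lagrangians without an involution, compare \cite{egl}.

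Section~2 collects what we need about real Weinstein domains. In Section~3 we prove Theorem~\ref{parts}. Section~4 introduces the invariant. Section~5 contains the main construction and the proofs of Theorems~\ref{ball} and~\ref{space}.

Throughout, $n\geq 3$. A map is {\em equivariant} if it intertwines the involutions, and the {\em mirror} of an object is its image under the involution. For $E=(E,\lambda)$ we write $\overline{E}=(E,-\lambda)$. The symbol $\natural$ denotes the boundary sum along a Weinstein 1-handle.

\section{Real Weinstein domains}

We refer to \cite{ce} for Weinstein domains. Let $(W,\lambda,c)$ be a real Liouville domain and let $S\subset\partial W$ be a framed isotropic sphere disjoint from its mirror. We may attach a thin Weinstein handle $H$ along $S$, and attach $\overline{H}$ by the mirror of the attaching map. The involution extends by exchanging the two handles, and the real part does not change. We call this {\em attaching a pair of handles}.

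Loose Legendrians were introduced by Murphy \cite{mu}. We need only the following criterion; see \cite{mu}, \cite[Section~7.7]{ce} and \cite{cmp}. A {\em zigzag} is a Legendrian arc $\gamma$, crossing a coordinate box $R\subset J^1(\R)$ from left to right, whose front is embedded and has exactly two cusps. Let $N$ be a closed manifold of positive dimension and $U$ a neighborhood of the zero section of $T^*N$. A connected Legendrian which meets a copy of $R\times U\subset J^1(\R\times N)$ in $\gamma\times N$ is loose, with a loose chart in that copy.

A Legendrian link is loose if each component is loose in the complement of the others. A Weinstein domain obtained from a subcritical one by attaching $n$-handles along a loose link is flexible.

\begin{theorem}[Cieliebak--Eliashberg]\label{flex}
A contractible flexible Weinstein domain of dimension $2n\geq 6$ is standard.
\end{theorem}

Indeed, its boundary is simply connected, so the domain is a ball by the $h$-cobordism theorem. On a ball, nondegenerate 2-forms inducing the same orientation are homotopic, and the uniqueness theorem for flexible structures \cite[Chapter~14]{ce} applies.

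The completion of a standard domain $W$ is symplectomorphic to $(\R^{2n},\omega_{std})$. By Gray stability there is also a diffeomorphism $W\to D^{2n}$ which is a coorientation preserving contactomorphism on the boundary.

The smooth type of our involutions will be controlled by the next lemma.

\begin{lemma}\label{smooth}
Let $c$ be a smooth involution of a $2n$-ball $W$ whose fixed set is a properly embedded $n$-disk $L$. Then $(W,c)$ is equivariantly diffeomorphic to $(D^{2n},c_{std})$.
\end{lemma}

\noindent {\it Proof:} Take an invariant tubular neighborhood $L\times D^n$, on which $c$ acts by $-1$ in the second factor. Let $A$ be the closure of its complement. Up to a collar of the corner, $A$ is a cobordism relative to the boundary from $L\times S^{n-1}$ to $A\cap\partial W$. These three spaces are simply connected, since $L$ has codimension $n\geq 3$. By Alexander duality each has the homology of $S^{n-1}$, generated by a meridian of $L$.

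So $A$ is an $h$-cobordism on which $c$ acts freely. Since $\mathrm{Wh}(\Z/2)=0$ and $\dim A\geq 6$, the quotient $A/c$ is a product. Thus $W$ is $L\times D^n$ with an invariant collar added. \hfill $\Box$

\section{Real parts of the standard ball}

\noindent {\it Proof of Theorem~\ref{parts}:} Suppose that $L$ is the real part of a standard domain $W$. By Smith theory $L$ has the $\Z/2$-homology of a point. The Atiyah--Hirzebruch spectral sequence then shows that $\widetilde{KO}(L)$ is finite of odd order. Since $L$ is Lagrangian, $TL\oplus TL\cong TW|_L$ is trivial. Hence $TL$ is stably trivial. Finally $L$ is connected with nonempty boundary, so it retracts to a complex of dimension less than $n$, and $TL$ is trivial.

Conversely, let $L$ be as in the statement. Choose a Morse function on $L$ which increases towards the boundary and has no critical point of index $n$. Let $-Y$ be a small multiple of its gradient. Give the cotangent disk bundle of $L$, with corners rounded, the form $p\,dq+d(p(Y))$ and the involution $p\mapsto -p$. This is a real subcritical domain $W$ with real part $L$. A frame of $TL$ lifts to a complex frame of $TW$ which is invariant under $dc$. We will enlarge $W$ by pairs of handles, keeping such a frame.

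Let $2\leq k\leq n$, and suppose that $W$ is still subcritical. Any class in $\pi_{k-1}(W)$ is represented by a map $f:S^{k-1}\to\partial W$. The frame trivializes $f^*\xi\oplus\C$. As we are in the stable range, there is a complex isomorphism
$$(TS^{k-1}\otimes\C)\oplus\C^{n-k}\longrightarrow f^*\xi$$
whose sum with $\C$ is homotopic to this trivialization; here we use $TS^{k-1}\oplus\R=\R^k$. Gromov's $h$-principle \cite[Chapter~7]{ce} gives a framed isotropic immersion in this formal class. We have $2(n-1)<2n-1$. By general position, first in $\partial W$ and then in $(\partial W\setminus\partial L)/c$, we may therefore take it to be an embedding disjoint from $\partial L$ and from its mirror. Attach the corresponding pair of handles. The frame extends over the first handle by our choice, and over the second by symmetry.

Using $k=2,\ldots,n-1$ we make $W$ $(n-2)$-connected. It is still subcritical, so its only reduced homology group is a free abelian group $M=H_{n-1}(W)$. The reduced mod 2 chain complex of $W$ is quasi-isomorphic to that of the pair $(W,L)$. The latter is a bounded complex of free modules over the mod 2 group ring of $\langle c\rangle$. Hence $M/2M$ has trivial Tate cohomology. A lattice with an involution is a sum of copies of the trivial, the sign and the regular representation, and the first two are now excluded. So $M$ has a basis $a_1,c_*a_1,\ldots,a_r,c_*a_r$.

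Represent the $a_j$ as above by Legendrian spheres which, together with their mirrors, are pairwise disjoint. Stabilize each of them in a small ball, and its mirror in the mirror ball, so that the link becomes loose. This does not change homotopy classes. Attaching these pairs of handles gives a contractible flexible real domain with real part $L$. It is standard by Theorem~\ref{flex}. \hfill $\Box$ \\

For example, every punctured $\Z/2$-homology 3-sphere is the real part of a real structure on $(\R^6,\omega_{std})$.

\section{Traces of real balls}

\begin{defi}
A {\em real ball} is a real Liouville domain $W$ which is standard and whose real part $L$ is a disk. A {\em trace} of $W$ is a Liouville domain obtained by attaching a Weinstein $n$-handle to $W$ along some parametrization of $\partial L$.
\end{defi}

A real ball has only finitely many traces up to deformation. To see this, regard the handle as the cotangent disk bundle of its core, with the canonical Liouville field perturbed by the lift of a small inward pointing vector field on the core. Such vector fields form a convex set. So a reparametrization which extends over $D^n$ does not change the trace. The diffeomorphisms of $S^{n-1}$ modulo those which extend form a finite group, by the theorems of Smale, Cerf and Kervaire--Milnor.

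Following McLean, let $i(X)$ be the number of idempotents in the symplectic cohomology ring $SH^*(X;\Z/2)$ of a Liouville domain $X$. We use the following facts.

\noindent (1) The ring is a deformation invariant. An exact embedding of codimension zero induces a ring homomorphism, the transfer map, which is functorial and invariant under isotopy \cite{vi,mc}.\\
(2) $i(X\natural X')=i(X)\,i(X')$ \cite{ci,mc}.\\
(3) For every $n\geq 3$ there is a Weinstein domain $K$, diffeomorphic to $D^{2n}$, with $1<i(K)<\infty$. See \cite{mc} for $n\geq 4$, and \cite{as} and \cite[Chapter~17]{ce} for the version including $n=3$.

We also have $i(\overline{X})=i(X)$, because reversing the orientation of the domains of all Floer curves identifies one ring with the opposite of the other. For the cotangent disk bundle $D^*S^n$ the number $i$ is finite. Indeed, idempotents of a commutative $\Z$-graded ring have degree zero, and by Viterbo's theorem \cite{ab} the degree zero part is the $n$-th mod 2 homology group of the free loop space of $S^n$, which is finite.

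\begin{prop}\label{invariant}
Let $W_1$ and $W_2$ be real balls and let $X_1$ be a trace of $W_1$. Suppose that\\
(a) the boundaries of $W_1$ and $W_2$ are equivariantly contactomorphic, or\\
(b) the completions of $W_1$ and $W_2$ are equivariantly symplectomorphic.\\
Then $i(X_1)=i(X_2)$ for some trace $X_2$ of $W_2$.
\end{prop}

\noindent {\it Proof:} (a) After composing with the involution if necessary, the contactomorphism preserves the coorientation. Deform both domains to $D^{2n}$. We get two Legendrian spheres $\Lambda_1,\Lambda_2$ in $(S^{2n-1},\xi_{std})$ and a contactomorphism $f$ with $f(\Lambda_1)=\Lambda_2$. The sphere $\Lambda_1$ lies in a Darboux ball. On that ball $f$ is contact isotopic to the inclusion, by the contact disk theorem \cite[Section~2.6]{ge}. So the attaching map of $X_1$ is Legendrian isotopic to a parametrization of $\Lambda_2$, and $X_1$ is itself a trace of $W_2$ up to deformation.

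(b) Identify the two completions. The two Liouville fields are tangent to the common real part. Let $W_j^t$ be the image of $W_j$ under its own Liouville flow. Choose domains
$$A_1\subset A_2\subset A_3\subset A_4\subset A_5,$$
each in the interior of the next, those of odd index among the $W_1^t$ and those of even index among the $W_2^t$. Realize $X_1$ by attaching the handle to $A_5$. The real part of $A_5$ and the core of the handle form a Lagrangian sphere $\Sigma$.

Let $A=W_j^t$ lie in the interior of $A_5$. Then $A\cap\Sigma$ is a disk. By the uniqueness of embedded disks, the closure $D_A$ of its complement in $\Sigma$ is a disk too. It is Lagrangian, and near its boundary it is tangent to the Liouville field of $A$. By the Lagrangian neighborhood theorem, the union $N(A)$ of $A$ and a suitable thin neighborhood of $D_A$ is a trace of $W_j$, symplectically embedded in $X_1$.

Choose the neighborhoods so that $N(A_1)\subset N(A_2)\subset N(A_3)\subset N(A_4)$. These embeddings are exact, since the domains are simply connected. We obtain ring homomorphisms
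$$SH^*(N(A_4))\to SH^*(N(A_3))\to SH^*(N(A_2))\to SH^*(N(A_1)).$$
The domains $N(A_1)$ and $N(A_3)$ are joined by the family of embedded Liouville domains $N(W_1^t)$, so the transfer map between them is an isomorphism. The same holds for $N(A_2)$ and $N(A_4)$. Hence the middle map is both injective and surjective. \hfill $\Box$

\section{Construction of real balls with prescribed trace}

This section is devoted to the following realization theorem.

\begin{theorem}\label{trace}
Let $E$ be any Weinstein domain diffeomorphic to $D^{2n}$. There is a real ball $W_E$ one of whose traces is deformation equivalent to $D^*S^n\natural E\natural\overline{E}$.
\end{theorem}

We first deduce the main results from it.\\

\noindent {\it Proof of Theorems~\ref{ball} and~\ref{space}:} Apply Theorem~\ref{trace} to the boundary sum of $k$ copies of the domain $K$ of Section~4. We get a real ball $W_k$ with a trace $X_k$ such that
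$$i(X_k)=i(D^*S^n)\,i(K)^{2k}.$$
These numbers are finite and distinct. Each $W_l$ has finitely many traces. So, by Proposition~\ref{invariant}, it is related as in (a) or (b) to only finitely many $W_k$. After passing to a subsequence, no two of the $W_k$ are so related.

The completion of $W_k$ is symplectomorphic to $\R^{2n}$. By Lemma~\ref{smooth} its involution is smoothly conjugate to $c_{std}$. This proves Theorem~\ref{space}.

For Theorem~\ref{ball}, use Lemma~\ref{smooth} to identify $W_k$ equivariantly with $D^{2n}$. This gives a $c_{std}$-real contact structure $\xi_k$ on $S^{2n-1}$. Let $H$ be the hemisphere $\{\mathrm{Re}\,z_1\leq 0\}$. The real neighborhood theorem \cite[Section~2]{os1} gives an equivariant contact embedding of a neighborhood of the center of $H$ into $(S^{2n-1},\xi_k)$. Automorphisms of the complex ball with real coefficients contract $H$ to its center. So we may take this embedding to be defined near all of $H$.

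By the uniqueness of invariant tubular neighborhoods, the embedding agrees near $H$ with a diffeomorphism of the sphere which is equivariantly isotopic to an element of $O(n)\times O(n)$. That diffeomorphism extends equivariantly over $D^{2n}$. Changing our identification by it, we arrange that $\xi_k=\xi_{std}$ near $H$. The restrictions of the $\xi_k$ to $B^{2n-1}$ then satisfy (ii). The last sentence of the theorem follows by equivariant Gray stability.

Since $W_k$ is standard, there is a coorientation preserving contactomorphism $\varphi:(S^{2n-1},\xi_k)\to(S^{2n-1},\xi_{std})$ which extends to a diffeomorphism of $D^{2n}$. By the contact disk theorem we may assume that $\varphi$ is the identity near $H$. As $2n-1\geq 5$, Cerf's theorem \cite{cerf} shows that $\varphi$ is smoothly isotopic to the identity. The map $\pi_0\mathrm{Diff}(B^{2n-1},\partial)\to\pi_0\mathrm{Diff}^+(S^{2n-1})$ is bijective, so the isotopy can be supported in the interior of $B^{2n-1}$. This proves (i). \hfill $\Box$ \\

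It remains to prove Theorem~\ref{trace}. We write $D^*S^n$ as a ball together with one real handle. Then we find a symmetric link which is trivial when the handle is present and loose when it is absent.

\subsection{A ball in the cotangent bundle of the sphere}

Write $S^n=\R^n\cup\{\infty\}$, and write a nonzero point of $\R^n$ as $e^su$ with $u\in S^{n-1}$. A covector at this point is $p=\sigma\,ds+\eta\,du$, with $\sigma\in\R$ and $\eta\in T^*_uS^{n-1}$.

Fix an $O(n)$-invariant metric on $S^n$, and an $O(n)$-invariant Morse function $h$ whose only critical points are a minimum at $0$ and a maximum at $\infty$. We require that the gradient $Y$ of $h$ satisfies $|\nabla Y|<1$ everywhere, and that on the region $\{|s|\leq 20\}$ the metric is $ds^2+du^2$ and $Y=\partial_s$. To obtain these data, cap off a much longer cylinder, and let $|Y|$ decrease slowly outside the region until $Y$ is $C^1$-small on the caps.

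Let $P=\{|p|\leq 1\}\subset T^*S^n$, with the involution $c(q,p)=(q,-p)$. Put
$$F=p(Y),\qquad \lambda_t=p\,dq+t\,dF\qquad(0\leq t\leq 1).$$
Then $c^*\lambda_t=-\lambda_t$. The Liouville field of $\lambda_t$ is $Z_t=p\,\partial_p-t\widetilde{Y}$, where $\widetilde{Y}$ is the cotangent lift of $Y$. For $p\neq 0$ we have
$$Z_t\big(|p|^2/2\big)=|p|^2+t\langle\nabla_pY,p\rangle>0.$$
So $\lambda_t$ is a Liouville homotopy on $P$.

From now on $P$ carries the form $\lambda_1$. The field $Z_1$ is gradient-like for $|p|^2/2-h$. It has a zero of index $0$ at $\infty$ and a zero of index $n$ at $0$, whose stable manifold lies in the zero section. Over $\{|s|\leq 20\}$,
$$\lambda_1=d\sigma+\sigma\,ds+\eta\,du,\qquad Z_1=\sigma\,\partial_\sigma+\eta\,\partial_\eta-\partial_s .$$

Let $Q\subset P$ be the part over $\{s\geq -10\}\cup\{\infty\}$, with its corner rounded invariantly inside $\{s<-9\}$. The field $Z_1$ points out of $Q$ and has just one zero in it, of index $0$. Thus $Q$ is a real ball, and $P$ is obtained from it by attaching a handle along the boundary of its real part. The boundaries $\partial Q$ and $\partial P$ coincide where $s\geq -9$.

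\begin{lemma}\label{coords}
(i) There is an equivariant diffeomorphism $G$ of $\partial P$ with $G^*\lambda_1=\lambda_0$. On $\{|s|\leq 19\}$ it is the geodesic flow for the time $-\sigma$.\\
(ii) Give $J^1(S^{n-1})$ the form $dz+y\,du$. The map
$$\Pi(s,u,\sigma,\eta)=(u,\;z=e^s\sigma,\;y=e^s\eta)$$
is a contactomorphism from $\partial Q\cap\{s<20\}$ onto $\{z^2+|y|^2<e^{40}\}$.
\end{lemma}

\noindent {\it Proof:} (i) Let $R_t$ be the Reeb field of $\lambda_t$ on $\partial P$, and let $G_t$ be the flow of $-FR_t$. Then $\frac{d}{dt}G_t^*\lambda_t=G_t^*(dF-dF)=0$. Both $F$ and $R_t$ change sign under $c$, so $G=G_1$ is equivariant. Over the cylinder, $F=\sigma$ is constant along geodesics. There every $R_t$ is therefore the geodesic field, which gives the formula.

(ii) We have $\Pi^*(dz+y\,du)=e^s\lambda_1$. The map $\Pi$ is the projection along $Z_1$ to the hypersurface $\{s=0\}$. A trajectory meets $\partial Q\cap\{s<20\}$ exactly when $z^2+|y|^2<e^{40}$, and then it does so once and transversely. \hfill $\Box$

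\subsection{A symmetric link which is both trivial and loose}

Let $\theta\in[0,\pi]$ be the angle between $u$ and the last basis vector $e_n$ of $\R^n$. We describe $O(n-1)$-invariant Legendrians by curves in the coordinates $(s,\theta,\sigma,\eta)$, where $\eta$ now stands for the coefficient of $d\theta$. Consider the curve
\begin{equation}\label{saucer}
s=\sin^2\psi,\quad \theta=\psi+\sin\psi\cos\psi,\quad \sigma=\cos\psi,\quad \eta=-\sin\psi\qquad(0\leq\psi\leq\pi).
\end{equation}
Along it $ds=2\sin\psi\cos\psi\,d\psi$ and $d\theta=2\cos^2\psi\,d\psi$, so $\sigma\,ds+\eta\,d\theta=0$. Near $\psi=0$ the functions $s,\sigma$ are even and $\theta,\eta$ are odd, and similarly near $\psi=\pi$. Hence rotating the curve gives a smooth embedded Legendrian sphere $\mu_0\subset(\partial P,\ker\lambda_0)$.

Put $\mu=G(\mu_0)$. The map $G$ replaces $(s,\theta)$ by $(s-\sigma^2,\theta-\sigma\eta)$. So $\mu$ is given by
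\begin{equation}\label{moved}
s=-\cos 2\psi,\quad \theta=\psi+\sin 2\psi,\quad \sigma=\cos\psi,\quad \eta=-\sin\psi .
\end{equation}
It lies in $\{|s|\leq 1\}$, and so belongs to both $\partial P$ and $\partial Q$.

\begin{prop}\label{link}
The Legendrian spheres $\mu$ and $c(\mu)$ are disjoint. Moreover:\\
(i) in $\partial P$ they are standard unknots lying in disjoint Darboux balls;\\
(ii) in $\partial Q$ each of them is loose in the complement of the other.
\end{prop}

\noindent {\it Proof:} (i) By Lemma~\ref{coords}(i) it suffices to consider $\mu_0$ and $c(\mu_0)$, in the space of cooriented contact elements of $\R^n$. The cylindrical metric is conformal to the Euclidean one. So the Euclidean conormal of the element (\ref{saucer}) makes the signed angle
$$\theta-\psi=\sin\psi\cos\psi\in[-\tfrac12,\tfrac12]$$
with $e_n$. Thus $\mu_0$ lies in the open set $U_+$ of contact elements whose conormal has positive last coordinate, and $c(\mu_0)$ lies in the disjoint set $U_-=c(U_+)$. Each $U_\pm$ is a copy of $J^1(\R^{n-1})$, with front projection to $\R^n$.

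The distance $\rho=e^s\sin\theta$ from the axis satisfies $d\rho/d\psi=2e^s\cos\psi\cos(\theta-\psi)$. It increases for $\psi<\pi/2$, where $\theta<\pi/2$ and the front lies above the hyperplane $x_n=0$. The other half of the front is the reflection of this half. So the front consists of two disjoint graphs over an open disk, joined along a cusp edge. This is the front of the standard unknot. The mirror has the same front.

(ii) Let $T_a$ be the translation $s\mapsto s-a$, for $0\leq a\leq 5$. It is the lift of a dilation of $\R^n$, so it preserves $U_+$. Hence $T_a(\mu_0)$ never meets $c(\mu_0)$. The spheres $G(T_a\mu_0)=T_a(\mu)$ lie in $\{-6\leq s\leq 1\}$. They therefore form a Legendrian isotopy in $\partial Q\setminus c(\mu)$, and it is enough to show that $\mu'=T_5(\mu)$ is loose there.

By (\ref{moved}), the front of $\Pi(\mu')\subset J^1(S^{n-1})$ is obtained by rotating the curve
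$$\theta=\psi+\sin 2\psi,\qquad z=e^{-5-\cos 2\psi}\cos\psi,$$
whose slope is $m(\psi)=e^{-5-\cos 2\psi}\sin\psi$. Since $d\theta/d\psi=1+2\cos 2\psi$, the curve has exactly two cusps, at $\psi=\pi/3$ and $\psi=2\pi/3$. Both lie in the band $1<\theta<\pi-1$, and they divide the curve into three graphs.

The first graph lies in $z>0$ and the third in $z<0$, so these two are disjoint. The function $m$ increases on $[0,\pi/2]$ and is symmetric about $\pi/2$. So the middle graph is steeper than the other two, and meets them only at the cusps. Thus over the band, $\Pi(\mu')$ is the product of $S^{n-2}$ with a zigzag in the box
$$R=\{1\leq\theta\leq\pi-1,\ |z|\leq e^{-3},\ |y_\theta|\leq e^{-3}\}.$$

On the other hand, $c(\mu)$ lies in $\{s\geq-1\}$, so $z^2+|y|^2\geq e^{-2}$ on its image under $\Pi$. By Lemma~\ref{coords}(ii), the product of $R$ with a small neighborhood of the zero section of $T^*S^{n-2}$ is therefore contained in the image of $\partial Q\setminus c(\mu)$. The criterion of Section~2 shows that $\mu'$ is loose in the complement of $c(\mu)$. The statement for $c(\mu)$ follows by applying $c$. \hfill $\Box$

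\begin{remark}
The box $R$ meets the zero section of $J^1(S^{n-1})$, which is the real part of $\partial Q$. So the region in which we found the loose chart overlaps its mirror. To find it we had to shrink $\mu$ while keeping $c(\mu)$ in place. This is how the $h$-principle comes to apply to the domain built below and not to its real structure.
\end{remark}

\subsection{Attaching the handles}

\mbox{}\\

\noindent {\it Proof of Theorem~\ref{trace}:} By \cite{la}, a Weinstein structure on a ball of dimension at least six is homotopic to one with at most three critical points. At most one of them has index $n$. Adding a cancelling pair if necessary, we may assume that $E$ is obtained from a connected subcritical domain $E_0$ by attaching a single $n$-handle, along a Legendrian sphere $V\subset\partial E_0$.

Fix a loose chart for $\mu$ in $\partial Q\setminus c(\mu)$, and a point $x\in\mu$ outside it. Join $Q$ to $E_0$ by a thin Weinstein 1-handle with one foot at $x$ and the other at a point of $V$. Frame the feet by Darboux charts in which $\mu$ and $V$ are flat. The boundary of the handle then contains a Legendrian tube which joins the two spheres into their connected sum $\mu\# V$. Join $Q$ to $\overline{E_0}$ by the mirror of this handle. We obtain a real subcritical domain
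$$W_0=E_0\,\natural\,Q\,\natural\,\overline{E_0},$$
in whose boundary $\mu\# V$ is disjoint from its mirror. Let $W_E$ be the result of attaching a pair of $n$-handles along $\mu\# V$ and its mirror. It is a real domain, and its real part is that of $Q$, a disk.

All these attachments take place away from $\{s<-9\}$, so we may perform them on $P$ instead of $Q$. Call the result $X$. It is obtained from $W_E$ by attaching a handle along the boundary of the real part.

We first identify $X$. By Proposition~\ref{link}(i), after a deformation we may write $P$ as $P\natural D^{2n}\natural D^{2n}$, with $\mu$ and $c(\mu)$ the standard unknots in the boundaries of the two balls. The 1-handle leading to $E_0$ cancels the ball containing $\mu$, and this turns $\mu\# V$ into $V$. The same happens on the mirror side. Hence $X$ is deformation equivalent to $P\natural E\natural\overline{E}$. The homotopy $\lambda_t$ deforms $P$ to $D^*S^n$ with its canonical form.

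It remains to show that $W_E$ is standard. The domain $X$ is homotopy equivalent to the zero section of $P$, which runs exactly once over the $n$-handle $X\setminus W_E$. So $H_n(X)\to H_n(X,W_E)$ is an isomorphism, and $W_E$ is acyclic. It is also simply connected, because $n\geq 3$. Thus $W_E$ is contractible.

The 1-handles were attached away from the chosen loose chart and its mirror. So $\mu\# V$ and its mirror form a loose link in $\partial W_0$, and $W_E$ is flexible. By Theorem~\ref{flex} it is standard. Therefore $W_E$ is a real ball, and $X$ is one of its traces. \hfill $\Box$

\begin{remark}
Our examples are nonlinear already on the boundary sphere. We do not know whether a real structure on $(\R^{2n},\omega_{std})$ which equals $c_{std}$ outside a compact set can fail to be symplectically linearizable for $n\geq 3$.
\end{remark}

\end{document}
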